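\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\cro}{\operatorname{cr}}

\begin{document}
\title{Lifting and Minimality in Knotoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem, conjectured by Turaev and proved by G\"ug\"umc\"u and Kauffman, that a minimal diagram of a knot-type knotoid has height zero. We lift the diagram to the universal cover of the sphere punctured at its two endpoints. The lift is a diagram of the associated knot, and it has fewer crossings whenever the height is positive. No virtual knot theory or $3$-manifold topology is used.
\end{abstract}

\section{Introduction}
Knotoids \cite{Tu} are represented by generic arcs in the sphere with over and under information at the crossings, and are considered up to Reidemeister moves that avoid the endpoints. Opening a knot diagram along one edge gives a knot-type knotoid. Reidemeister moves can then carry its endpoints into different regions, and one may ask whether this freedom ever saves a crossing. Turaev conjectured that it does not, and that in every minimal diagram the endpoints share a region.

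G\"ug\"umc\"u and Kauffman proved the conjecture in \cite{GK}. They form the virtual closure, compute the genus of its surface, and apply Manturov's theorem that a minimal virtual diagram of a classical knot is classical \cite{Ma}. Manturov's proof lowers the genus by repeated parity projections, and depends on Kuperberg's theorem on knots in thickened surfaces \cite{Ku}. The proof by Boden and Rushworth, which extends Manturov's theorem to links \cite{BR}, also depends on Kuperberg's theorem. We replace this whole chain by a single lift of a path from an annulus to a plane.

In Section \ref{sec:lifts} we describe the lift and check that its knot type is an invariant of the knotoid. This invariant is not new. It is the knot $k/\infty$ of Linov \cite[Section 2.4]{Li}, who obtains it as the stable value of the lifts to finite cyclic branched covers. The full preimage in the double branched cover was studied earlier in \cite{BBHL}. The strategy of deleting crossings by an operation that respects Reidemeister moves is Manturov's \cite{Ma}, and its interpretation through covering spaces appears in \cite{Tu2,BCG,BR}.

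In Section \ref{sec:minimal} we show that the lift of a diagram of positive height always loses a crossing. This has a counterpart in Manturov's argument, where a diagram that fills a destabilizable surface is shown to have an odd crossing. What we add is the observation that, for knotoids, this fact and the lift already settle the conjecture. They also show that a knot and its knot-type knotoid have the same crossing number. Everything we need about the lift is proved below.

\section{Knotoids and their lifts}\label{sec:lifts}
\subsection{Basic notions}
A \textit{knotoid diagram} is a generic immersion $K\colon[0,1]\to S^2$ with over and under information at its double points, the \textit{crossings}. The \textit{tail} $K(0)$ and the \textit{head} $K(1)$ are distinct and are not double points. A \textit{knotoid} is a class of such diagrams under isotopy of $S^2$ and Reidemeister moves in disks that miss the endpoints.

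The \textit{height} of $K$ is the least number of times that a generic arc from the tail to the head must cross $K$. So the height is zero exactly when the two endpoints are adjacent to the same region of $S^2\setminus K$.

We write $\cro(K)$ for the number of crossings of a diagram $K$. The \textit{crossing number} of a knot or a knotoid, also written $\cro$, is the minimum over its diagrams. A diagram attaining the minimum is \textit{minimal}.

Let $D\subset S^2$ be a diagram of an oriented knot $\kappa$. Deleting a small crossing-free open arc from $D$ leaves a knotoid diagram, whose class $\alpha(\kappa)$ depends only on $\kappa$ \cite[Section 3.3]{Tu}. The knotoids $\alpha(\kappa)$ are the \textit{knot-type knotoids}.

\subsection{The lift of a knotoid diagram}
Given $K$, let $A=S^2\setminus\{K(0),K(1)\}$. This is an open annulus. Let $p\colon\mathbb{R}^2\to A$ be its universal cover, oriented so that $p$ preserves orientation. Choose one lift
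$$\widetilde K\colon(0,1)\to\mathbb{R}^2$$
of the path $K|_{(0,1)}$. Each double point of $\widetilde K$ lies over a crossing of $K$ and inherits its over and under information. Both ends of $\widetilde K$ go to infinity. In coordinates where the tail is $0$, the head is $\infty$, and $K$ is radial near both, we have $p=\exp$, and $\widetilde K=\log K$ is a long knot diagram whose ends are horizontal rays.

\begin{definition}
The \textit{closed lift} of $K$ is the oriented knot diagram $\widehat K=\widetilde K\cup\{\infty\}$ in the sphere $\mathbb{R}^2\cup\{\infty\}$.
\end{definition}

Any two lifts differ by a deck translation, so the choice does not matter. The crossings of $\widehat K$ correspond to those crossings $K(s)=K(t)$, $s<t$, for which also $\widetilde K(s)=\widetilde K(t)$. In particular,
\begin{equation}\label{eq:count}
\cro(\widehat K)\le\cro(K).
\end{equation}

\begin{lemma}\label{lem:invariant}
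If $K$ and $K'$ represent the same knotoid, then $\widehat K$ and $\widehat{K'}$ represent the same knot.
\end{lemma}
\begin{proof}
An isotopy from $K$ to $K'$ ends in an orientation preserving homeomorphism between their annuli. This lifts to the universal covers and extends over $\infty$. The result is an orientation preserving homeomorphism of spheres taking $\widehat K$ to $\widehat{K'}$, so the knot is unchanged.

Now let $K$ and $K'$ differ by a Reidemeister move in a disk $B\subset A$. The preimage $p^{-1}(B)$ is a disjoint union of copies of $B$, and each strand of the move lifts into one copy. Corresponding strands of $K$ and $K'$ have the same ends, so they are homotopic in $B$ relative to their ends. We can therefore choose $\widetilde K$ and $\widetilde{K'}$ to agree outside $p^{-1}(B)$, with corresponding strands in the same copy.

In a copy that receives all the strands, we see the original move. In a copy that receives only some of them, we see one strand of a type II or III move, or two strands of a type III move. There the change is an isotopy fixing the boundary of the disk.
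\end{proof}

\begin{lemma}\label{lem:knottype}
If $K$ is any diagram of $\alpha(\kappa)$, then $\widehat K$ is a diagram of $\kappa$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:invariant} we may assume that $K$ is obtained from a diagram $D$ of $\kappa$ by deleting a small arc. Let $B\subset A$ be the closed disk complementary to a small neighborhood of that arc. Then $T=K\cap B$ is a one-strand tangle containing all the crossings, and $D$ is $T$ closed by a simple arc outside $B$. The tangle $T$ lifts homeomorphically into one copy of $B$, and the rest of $\widehat K$ is a simple arc outside that copy. So $D$ and $\widehat K$ are closures of the same tangle.
\end{proof}

\section{Minimal diagrams and Turaev's conjecture}\label{sec:minimal}
It remains to see that \eqref{eq:count} is strict when the endpoints lie in different regions.

\begin{lemma}\label{lem:strict}
If a knotoid diagram $K$ has positive height, then $\cro(\widehat K)<\cro(K)$.
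\end{lemma}
\begin{proof}
Remove two short crossing-free end arcs from $K$, leaving the connected graph $\Gamma=K([\varepsilon,1-\varepsilon])\subset A$. Since $\Gamma$ is connected, the region $R$ of $S^2\setminus\Gamma$ containing the tail is an open disk. Removing the end arcs does not merge any regions, and the height is positive, so the head is not in $R$. Walking once around the boundary of $R$ therefore gives a loop $\gamma$ in $\Gamma$ that is homotopic in $A$ to a small circle about the tail. In particular, $\gamma$ is not contractible in $A$.

Suppose that equality holds in \eqref{eq:count}, so that $K(s)=K(t)$ always implies $\widetilde K(s)=\widetilde K(t)$. Then
$$\sigma\colon\Gamma\to\mathbb{R}^2,\qquad \sigma(K(s))=\widetilde K(s),$$
is well defined. It is continuous because it is continuous on each closed edge, and $p\circ\sigma$ is the identity on $\Gamma$. Hence $\gamma$ is the projection of the loop $\sigma\circ\gamma$ in the plane, and so is contractible in $A$. This is a contradiction.
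\end{proof}

\begin{theorem}[G\"ug\"umc\"u and Kauffman \cite{GK}]\label{thm:main}
Every minimal diagram of a knot-type knotoid has height zero.
\end{theorem}
\begin{proof}
Let $K$ be a minimal diagram of $\alpha(\kappa)$. Opening a minimal diagram of $\kappa$ gives a diagram of $\alpha(\kappa)$, so $\cro(K)\le\cro(\kappa)$. Together with Lemma \ref{lem:knottype} and \eqref{eq:count}, this gives
\begin{equation}\label{eq:chain}
\cro(K)\le\cro(\kappa)\le\cro(\widehat K)\le\cro(K).
\end{equation}
Thus $\cro(\widehat K)=\cro(K)$, and $K$ has height zero by Lemma \ref{lem:strict}.
\end{proof}

The same inequalities answer Turaev's question about crossing numbers.

\begin{theorem}[G\"ug\"umc\"u and Kauffman \cite{GK}]
For every oriented knot $\kappa$ in $S^3$ we have $\cro(\alpha(\kappa))=\cro(\kappa)$.
\end{theorem}
\begin{proof}
For a minimal diagram $K$ of $\alpha(\kappa)$, all the terms of \eqref{eq:chain} are equal.
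\end{proof}

\end{document}
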